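# Szegő determinants of elliptic operators of order zero

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Friedlander and Guillemin [FG] proved that the Szegő and zeta regularized determinants of a zeroth order pseudodifferential operator differ by a symbolic term, provided the operator is close to the identity and the cutoff is made with a Zoll operator. We will remove the first hypothesis, compute the symbolic term in every dimension, and show that the second hypothesis can be weakened but cannot be dropped.

The mechanism is already visible on the circle. Let $A$ be multiplication by a smooth function $\phi$, let $P_n$ project onto the span of $e^{ik\theta}$, $|k|<n$, and let $A_+$ be the part of the matrix of $A$ that increases $|k|$. Then $\operatorname{tr}P_n[A,A_+]$ tends to $2\sum_{k>0}k\hat\phi(k)\hat\phi(-k)$, and the strong Szegő theorem reads
$$\log\det P_ne^AP_n=\operatorname{tr}P_n\bigl(A+\tfrac12[A,A_+]\bigr)+O(n^{-\infty}).\tag{1.1}$$
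Here $\phi$ need not be small, and the correction is a polynomial in $A$. Both features will persist in higher dimensions.

Let $X$ be a closed connected manifold of dimension $d$, and let $\Psi^m$ be the space of classical scalar pseudodifferential operators of order $m$ on half-densities. A *regularizer* is a positive definite elliptic operator $Q\in\Psi^1$. Let $P_\lambda$ be its spectral projection for $(0,\lambda]$, and let $B_\lambda$ be $P_\lambda BP_\lambda$ acting on the range of $P_\lambda$.

We call $Q$ *Zoll* if its spectrum consists of integers, and *strictly Zoll* if, in addition, every bicharacteristic has least period $2\pi$. We call $Q$ *quasi-periodic* if it is a real linear combination of commuting Zoll operators. An example is $Q_0+\alpha J$ on $S^2$, where $Q_0$ is the standard Zoll operator, $J$ generates a rotation, and $|\alpha|<1$. For irrational $\alpha$ its flow has only two closed orbits [Ka].

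For strictly Zoll $Q$ and $B\in\Psi^0$ close to $I$, Guillemin and Okikiolu [GO1], following [Ok], proved that
$$\log\det B_n\sim s_Q(B)+b_0\log n+\sum_{k\le d,\ k\ne0}b_kn^k.\tag{1.2}$$
The theorem of [FG] is that $s_Q(B)$ differs from
$$w_Q(B)=\operatorname{tr}_Q\log B,\qquad \operatorname{tr}_QT=(\text{f.p.})_{w=0}\operatorname{tr}TQ^{-w},\tag{1.3}$$
by a quantity that depends on finitely many terms of the symbol of $B$. No closed formula for it is given there. Gioev [Gi] computed the third order term of (1.2), again for $B$ close to $I$. This determines the quantity for $d\le2$, in the case $d=2$ as a sum of multiple series. Outside the Zoll case, one has a one-term expansion with remainder $O(\lambda^{d-1})$ [LS], and a second term when the closed bicharacteristics have measure zero [GO2].

For general $Q$ the function $\log\det B_\lambda$ has to be averaged before its constant term is taken. Fix a nonnegative $\rho\in C_0^\infty(0,\infty)$ with $\int\rho=1$ and $\int\rho(s)\log s\,ds=0$, and put $\bar f(\Lambda)=\int f(\Lambda s)\rho(s)\,ds$. We say that $f$ has *finite part* $c$ if
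$$\bar f(\Lambda)=\sum_{k=1}^dc_k\Lambda^k+c_0\log\Lambda+c+o(1).\tag{1.4}$$
The finite part of $\log\det B_\lambda$, when it exists, is denoted by $\bar s_Q(B)$.

In section 2 we generalize (1.1) to every quasi-periodic $Q$ and, when $d\ge2$, to every elliptic $B$. In section 3 we deduce our main result, Theorem 3.2: for $d\ge2$ the comparison holds for *every invertible* $B\in\Psi^0$, in the explicit form
$$\bar s_Q(B)-w_Q(B)=\sum_{j+k<d}\frac{\operatorname{res}\bigl(A^{(j)}[\log Q,A^{(k)}_+]\bigr)}{j!\,k!\,(j+k+1)(j+k+2)}.\tag{1.5}$$
Here $A$ is a logarithm of $B$ modulo smoothing operators, $A_+$ is its triangular part, and
$$A^{(0)}=A,\qquad A^{(m+1)}=\sum_{j+k=m}\binom mj\bigl[A^{(j)},A^{(k)}_+\bigr].\tag{1.6}$$
For strictly Zoll $Q$ we also obtain (1.2) for these $B$, with a formula for $s_Q(B)$.

In section 4 we let $Q$ be arbitrary and show, for $B$ with positive real part, that $\bar s_Q(B)-w_Q(B)$ is symbolic whenever it exists. In section 5 we show that it need not exist. This happens on $S^d$, for every $d\ge2$, with $Q$ arbitrarily close to the standard Zoll operator. For $d\ge4$ it happens even for flat Laplacians. We do not characterize the regularizers for which $\bar s_Q$ exists, and we leave open the case of general Riemannian metrics in dimensions 2 and 3.

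## 2. Triangular factorization

Principal symbols are denoted by the corresponding lower case letters. The principal symbol of $[T,T']$ is $-i\{t,t'\}$, and we put $\mathcal D=-i\{q,\cdot\}$.

We use the following standard facts ([DG], [Gu]). The function $\operatorname{tr}TQ^{-w}$ is meromorphic, with at most simple poles at the integers. Its residue at $0$, $\operatorname{res}T$, is a trace that does not depend on $Q$ and vanishes on $\Psi^{-d-1}$. For $T\in\Psi^{-d}$,
$$\operatorname{res}T=\langle t\rangle:=(2\pi)^{-d}\int_{q=1}t\,\frac{dx\,d\xi}{dq}.$$
Since $\operatorname{tr}[T,T']Q^{-w}=\operatorname{tr}T[T',Q^{-w}]$, one has, as in [FG, §3],
$$\operatorname{tr}_Q[T,T']=\operatorname{res}(T[\log Q,T']).\tag{2.1}$$

We first extend (1.3) to operators that have no spectral cut.

**Lemma 2.1.** *Let $B\in\Psi^0$ be elliptic, and suppose $b=e^a$ with $a$ smooth. Then*
$$B=e^A(I+K),\tag{2.2}$$
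*where $A\in\Psi^0$ has principal symbol $a$ and $K$ is smoothing. The number $\exp(\operatorname{tr}_QA)\det(I+K)$ depends only on $B$, $Q$ and $a$. If $d\ge2$ and $X$ carries a Zoll operator, such an $a$ always exists.*

*Proof.* If $R\in\Psi^{-m}$, $m\ge1$, then
$$e^{A+R}-e^A=\int_0^1e^{t(A+R)}Re^{(1-t)A}dt$$
lies in $\Psi^{-m}$ and has principal symbol $e^ar$. So $B-e^A\in\Psi^{-\infty}$ can be solved term by term, and the solution is unique modulo smoothing operators. For smoothing $R$ we have $\det(e^{-A}e^{A+R})=e^{\operatorname{tr}R}$, which gives the second assertion.

By Egorov's theorem a Zoll operator defines a periodic Reeb flow on $S^*X$. The Bott–Samelson theorem for Reeb flows [FLS] says that if $d\ge2$ and all orbits of such a flow are closed, then $\pi_1(X)$ is finite. Then $\pi_1(S^*X)$ is finite as well; for $d=2$, note that $X$ is $S^2$ or $\mathbb RP^2$. Hence $b$ has a logarithm. ∎

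For invertible $B$ we fix a value of $\log\det(I+K)$ and set
$$w_Q(B)=\operatorname{tr}_QA+\log\det(I+K).$$
This is (1.3) when $A=\log B$.

Call a subalgebra $\mathcal A\subset\Psi^0$ *triangular for $Q$* if it carries a linear map $T\mapsto T_+$ that preserves each $\mathcal A\cap\Psi^m$ and satisfies, for all $\lambda$,
$$P_\lambda T_+(I-P_\lambda)=0,\qquad (I-P_\lambda)(T-T_+)P_\lambda=0.\tag{2.3}$$

**Lemma 2.2.** *If $Q$ is quasi-periodic, then $\Psi^0$ is triangular for $Q$.*

*Proof.* Let $Q=\sum\alpha_jQ_j$ with commuting Zoll operators $Q_j$. By Egorov's theorem, conjugating $T\in\Psi^m$ by $\exp(i\sum\theta_jQ_j)$ gives a smooth function on a torus with values in $\Psi^m$. Its Fourier coefficients $T_k$ decrease rapidly in $\Psi^m$ and satisfy $[Q,T_k]=(\alpha\cdot k)T_k$. Put $T_+=\sum_{\alpha\cdot k>0}T_k$. ∎

Let $A$ belong to a triangular algebra, and define $A^{(m)}$ by (1.6). Commutators lower the order, so $A^{(m)}\in\Psi^{-m}$. By (2.1),
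$$\operatorname{tr}[A^{(j)},A_+^{(k)}]=0\quad\text{for }j+k\ge d.\tag{2.4}$$
Put $A^{[M]}=\sum_{m=0}^MA^{(m)}/(m+1)!$. Choose
$$A^\sharp\sim\sum_{m\ge0}\frac{A^{(m)}}{(m+1)!},$$
with its smoothing part adjusted so that $\operatorname{tr}(A^\sharp-A^{[d]})=0$.

The recursion (1.6) is the Taylor expansion of the Toda equation $\dot C=[C,C_+]$. The link between this equation and triangular factorization is classical for matrices ([Sy], [DLT]). Triangular splitting is also a standard tool for Toeplitz and related determinants ([Wi], [BD]). The additional point here is that the Taylor series is asymptotic in the order of the operators, and so can be used however large $A$ is.

**Theorem 2.3.** *Let $A$ belong to an algebra that is triangular for $Q$, let $K$ be smoothing, and let $B=e^A(I+K)$. Then*
$$\det B_\lambda=\exp(\operatorname{tr}P_\lambda A^\sharp)\,\bigl(\det(I+K)+O(\lambda^{-\infty})\bigr).\tag{2.5}$$
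*If $B$ is invertible, the operators $B_\lambda^{-1}$ exist and are uniformly bounded for large $\lambda$.*

*Proof.* Fix $M\ge d$. Let $\mathcal O$ be the space of operators that are bounded from $H^s$ to $H^{s+M+1}$ for all $s$. Such operators are of trace class. Put $C(t)=\sum_{m\le M}t^mA^{(m)}/m!$. By (1.6),
$$R(t):=\dot C-[C,C_+]=-\sum_{j,k\le M,\ j+k\ge M}\frac{t^{j+k}}{j!\,k!}[A^{(j)},A_+^{(k)}].$$
Thus $R(t)\in\mathcal O$, and $\operatorname{tr}R(t)=0$ by (2.4).

Solve the linear equations
$$\dot L=LC_+,\qquad \dot U=(C-C_+)U,\qquad L(0)=U(0)=I$$
by Picard iteration. The solutions are bounded and invertible on every $H^s$. Write $P=P_\lambda$. Each condition in (2.3) defines a closed algebra of bounded operators, so $PL^{\pm1}=PL^{\pm1}P$ and $U^{\pm1}P=PU^{\pm1}P$. The compressions therefore satisfy the compressed equations, and Liouville's formula gives
$$\det L_\lambda(1)\,\det U_\lambda(1)=\exp\int_0^1\operatorname{tr}PC(t)\,dt=\exp\operatorname{tr}PA^{[M]}.$$

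Next, $\frac d{dt}LCL^{-1}=LRL^{-1}$. Hence $Y=LCL^{-1}-A$ lies in $\mathcal O$ and has trace zero. Since $\frac d{dt}LU=(A+Y)LU$, the operator $W=e^{-tA}LU$ satisfies
$$\dot W=e^{-tA}Ye^{tA}W.$$
So $W-I\in\mathcal O$ and $\det W=1$. At $t=1$ we obtain
$$B=L(I+T)U,\qquad I+T=UW^{-1}(I+K)U^{-1},$$
with $T\in\mathcal O$ and $\det(I+T)=\det(I+K)$. Consequently $B_\lambda=L_\lambda(I+T)_\lambda U_\lambda$.

By Weyl's law, $\|(I-P)Q^{-M-1}\|_1=O(\lambda^{d-M-1})$, where $\|\cdot\|_1$ is the trace norm. The same bound follows for $\|T-PTP\|_1$. The Fredholm determinant is locally Lipschitz in this norm, so
$$\det B_\lambda=\exp(\operatorname{tr}P_\lambda A^{[M]})\bigl(\det(I+K)+O(\lambda^{d-M-1})\bigr).\tag{2.6}$$
By (2.4), the operator $A^\sharp-A^{[M]}\in\mathcal O$ has trace zero, so $\operatorname{tr}P(A^\sharp-A^{[M]})=O(\lambda^{d-M-1})$. As $M$ is arbitrary, (2.5) follows.

If $B$ is invertible, so is $I+T$, and all three factors of $B_\lambda$ have uniformly bounded inverses for large $\lambda$. ∎

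An operator in $\Psi^0$ that is invertible on $L^2$ is elliptic. Thus, for $d\ge2$ and quasi-periodic $Q$, the finite sections of $B\in\Psi^0$ are uniformly invertible for large $\lambda$ exactly when $B$ is invertible. For elliptic $B$ that is not invertible, (2.5) shows that the Szegő determinant vanishes, as does the zeta determinant of Lemma 2.1.

## 3. The symbolic term

Formula (2.5) reduces the determinant to a linear trace, whose asymptotics we now recall. Put $\hat\rho(w)=\int s^w\rho(s)\,ds$. Put $\Theta_k(Q)=-Q^{-k}/k$ for $k\neq0$, and $\Theta_0(Q)=\log Q$.

**Lemma 3.1.** *For any regularizer and any $T\in\Psi^0$,*
$$\overline{\operatorname{tr}P_\lambda T}\sim\operatorname{tr}_QT+(\operatorname{res}T)\log\Lambda+\sum_{k\le d,\ k\ne0}\frac{\hat\rho(k)}k\operatorname{res}(TQ^{-k})\Lambda^k.\tag{3.1}$$
*If $T\in\Psi^m$ and $T'\in\Psi^{m'}$, with $m,m'\le0$, then*
$$\overline{\operatorname{tr}P_\lambda[T,T']}\sim\sum_{k\le d-1+m+m'}\hat\rho(k)\operatorname{res}\bigl(T[\Theta_k(Q),T']\bigr)\Lambda^k,\tag{3.2}$$
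*and the residue in the top term equals $\langle t\,\mathcal Dt'\rangle$.*

*Proof.* By Mellin inversion, the left side of (3.1) is
$$\frac1{2\pi i}\int_{\operatorname{Re}w=d+1}\frac{\hat\rho(w)}w\Lambda^w\operatorname{tr}TQ^{-w}\,dw.$$
In vertical strips $\hat\rho$ decreases rapidly, while $\operatorname{tr}TQ^{-w}$ grows at most polynomially. The latter is a standard consequence of the conormal singularity of $\operatorname{tr}Te^{itQ}$ at $t=0$; see [DG, §2]. Move the contour to the left and use $\hat\rho(0)=1$, $\hat\rho'(0)=0$. This gives (3.1).

Formula (3.2) follows from (3.1), (2.1) and the trace property of the residue. The operator $[\Theta_k(Q),T']$ has order $m'-k-1$ and principal symbol $q^{-k-1}\mathcal Dt'$, which gives the range of $k$ and the top term. ∎

For invertible $B$, we determine $\log\det B_\lambda$ from (2.5), using the value of $\log\det(I+K)$ fixed above. For $B$ near $I$ and $A=\log B$ this is the principal determination, by continuity along $e^{tA}$.

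**Theorem 3.2.** *Let $Q$ be quasi-periodic and let $B\in\Psi^0$ be invertible. If $d=1$, assume that $b$ has a logarithm. Write $B$ as in (2.2).*

*(a) The average of $\log\det B_\lambda$ has a complete asymptotic expansion, and its finite part is given by (1.5).*

*(b) If $Q$ is strictly Zoll, then (1.2) holds, and*
$$s_Q(B)=\bar s_Q(B)-\sum_{l=0}^{d-1}\zeta(-l)\operatorname{res}\bigl(A^{[d]}Q^{-l-1}\bigr).\tag{3.3}$$

*Both $\bar s_Q(B)-w_Q(B)$ and $s_Q(B)-w_Q(B)$ are polynomials of degree at most $d+1$ in the first $d$ terms of the symbol of $A$.*

*Proof.* By Lemmas 2.1 and 2.2 and Theorem 2.3,
$$\log\det B_\lambda=\operatorname{tr}P_\lambda A^\sharp+\log\det(I+K)+O(\lambda^{-\infty}).$$
Now (3.1) gives the expansion, and shows that
$$\bar s_Q(B)-w_Q(B)=\operatorname{tr}_Q(A^\sharp-A)=\sum_{m=1}^d\frac{\operatorname{tr}_QA^{(m)}}{(m+1)!}.$$
Substituting (1.6) and (2.1) gives (1.5).

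For (b), let $\pi_n=P_n-P_{n-1}$. Colin de Verdière's theorem ([CV]; see [FG, (2.7)–(2.8)]) states that, for strictly Zoll $Q$ and $T\in\Psi^0$,
$$\operatorname{tr}\pi_nT\sim\sum_{l\le d-1}c_ln^l,\qquad c_l=\operatorname{res}(TQ^{-l-1}).$$
Summing over $n$ gives an expansion of the form (1.2) for $\operatorname{tr}P_nT$. To find its constant term, write $\operatorname{tr}\pi_nT=\sum_{l=-1}^{d-1}c_ln^l+r_n$.

The summable remainder contributes $\sum r_n$ both to the constant term and to $\operatorname{tr}_QT$. The term $l=-1$ contributes $c_{-1}$ times Euler's constant to both. A term with $l\ge0$ contributes $c_l\zeta(-l)$ to $\operatorname{tr}_QT$ and nothing to the constant term, since $\sum_{k\le n}k^l$ is a polynomial in $n$ vanishing at $0$. Taking $T=A^\sharp$ proves (3.3).

Finally, $A^{(m)}$ is homogeneous of degree $m+1$ in $A$. A change of $A$ by an element of $\Psi^{-d}$ changes the operators under the residues in (1.5) and (3.3) by elements of $\Psi^{-d-1}$. ∎

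On surfaces the answer can be written with principal and subprincipal symbols. Let $a_k$ be the Fourier modes of $a$ along the flow, so that $\mathcal Da_k=ka_k$. Put $a_+=\sum_{k>0}a_k$ and $|\mathcal D|a=\sum|k|a_k$.

**Corollary 3.3.** *Let $d=2$, and let $Q$ be strictly Zoll with constant subprincipal symbol $\beta$. For invertible $B\in\Psi^0$, put $a=\log b$ and $a'=b^{-1}\operatorname{sub}B$. Then*
$$s_Q(B)-w_Q(B)=\Bigl\langle\frac{a'}2+\frac{1-6\beta}{12}a\Bigr\rangle+\Bigl\langle\Bigl(\frac{a'}2+\frac{1-2\beta}8a+\frac{\{a,a_+\}}{6i}\Bigr)|\mathcal D|a\Bigr\rangle.\tag{3.4}$$

*Proof.* We have $\operatorname{sub}A=a'$, and $\operatorname{sub}A_k=a'_k$ because $\beta$ is constant. On $\Psi^{-1}$ the residue is the integral of the subprincipal symbol. So, for $T,T'\in\Psi^0$,
$$\operatorname{res}TQ^{-1}=\langle\operatorname{sub}T-\beta t\rangle,\qquad\operatorname{res}[T,T']Q^{-1}=\langle t\,\mathcal Dt'\rangle.$$
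Splitting $A_{-k}A_k$ into half its anticommutator and half its commutator gives
$$\operatorname{res}A_{-k}A_kQ^{-1}=\bigl\langle a'_{-k}a_k+a_{-k}a_k'+(\tfrac k2-\beta)a_{-k}a_k\bigr\rangle.$$
For $k>0$ we have $[\log Q,A_k]=A_k(kQ^{-1}-\frac{k^2}2Q^{-2})$ modulo $\Psi^{-3}$. Hence the quadratic term of (1.5) is $\frac12\langle(a'-\frac\beta2a)|\mathcal D|a\rangle$.

Let $c=-i\{a,a_+\}$ be the principal symbol of $A^{(1)}$. The cubic terms of (1.5) add up to
$$\tfrac16\langle c\,\mathcal Da_++a\,\mathcal Dc_+\rangle=\tfrac16\langle c\,|\mathcal D|a\rangle.$$
The correction in (3.3) is $\frac12\langle a'-\beta a\rangle+\frac18\langle a|\mathcal D|a\rangle+\frac1{12}\langle a\rangle$. The sum of these three expressions is (3.4). ∎

## 4. Arbitrary regularizers

In this section $Q$ is any regularizer, and $B\in\Psi^0$ is *accretive*: $B+B^*$ is bounded below by a positive constant. Using principal logarithms, put
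$$E_Q(B,\lambda)=\operatorname{tr}\log B_\lambda-\operatorname{tr}P_\lambda\log B.$$
By (3.1), $\bar s_Q(B)$ exists exactly when $E_Q$ has a finite part, and that finite part is then $\bar s_Q(B)-w_Q(B)$.

**Theorem 4.1.** *(a) If $B,B'$ are accretive and $B-B'\in\Psi^{-m}$, $m\ge0$, then*
$$E_Q(B,\lambda)-E_Q(B',\lambda)=O(\lambda^{d-1-m}).$$
*(b) If $Q,Q'$ are regularizers and $Q-Q'\in\Psi^{-3d-1}$, then*
$$\bar E_Q(B,\Lambda)-\bar E_{Q'}(B,\Lambda)=O(\Lambda^{-1}).$$
*In particular, both the existence and the value of $\bar s_Q(B)-w_Q(B)$ depend only on the first $d$ terms of the symbol of $B$ and on finitely many terms of the symbol of $Q$.*

*Proof.* We use an elementary bound. If $S_1\ge\mu+\delta$ and $S_2\le\mu$ are self-adjoint and $S_1Y-YS_2=Y'$, then $Y=\int_0^\infty e^{-tS_1}Y'e^{tS_2}dt$, so
$$\|Y\|\le\|Y'\|/\delta.\tag{4.1}$$

(a) As in [LS], we decompose into spectral windows. Write $P=P_\lambda$ and $\Pi_j=P_{\lambda+j}-P_{\lambda+j-1}$. By Hörmander's remainder estimate [Hö], $\Pi_k$ has rank $O(\lambda^{d-1})$, uniformly in $k\le0$. The iterated commutators of $Q$ with $B$ are bounded. Three applications of (4.1) therefore give $\|\Pi_jB\Pi_k\|\le C(j-k)^{-3}$ for $j\ge1$, $k\le0$. Summing, and doing the same for $B^*$, we get
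$$\|(I-P)BP\|_1+\|PB(I-P)\|_1=O(\lambda^{d-1}).\tag{4.2}$$

Put $R=B'-B$ and $B^t=B+tR$, $0\le t\le1$. Take a contour in the right half-plane enclosing the closed convex hull of the numerical ranges of $B$ and $B'$. For $z$ on it, let $G=(z-B^t)^{-1}$ and $\widetilde G=(z-B^t_\lambda)^{-1}P$. These are uniformly bounded, and $G$ is uniformly bounded on each $H^s$. We have
$$\frac d{dt}E_Q(B^t,\lambda)=\frac1{2\pi i}\oint\log z\ \operatorname{tr}\bigl[(\widetilde G-PG)R\widetilde G+PGR(\widetilde G-GP)\bigr]dz,$$
where
$$\widetilde G-PG=-\widetilde GB^t(I-P)G,\qquad\widetilde G-GP=-G(I-P)B^t\widetilde G.$$
Both $\|(I-P)GR\|$ and $\|RG(I-P)\|$ are $O(\lambda^{-m})$. By (4.2) the integrand is $O(\lambda^{d-1-m})$, which proves (a).

(b) Let $\lambda\in\Lambda\operatorname{supp}\rho$ and $\delta=\Lambda^{-2d}$. Suppose first that $\lambda$ is at distance at least $\delta$ from both spectra, and let $P,P'$ be the two projections. The operator $Y=(I-P')P$ satisfies
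$$Q'Y-YQ=(I-P')(Q'-Q)P=O(\Lambda^{-3d-1}).$$
By (4.1) and symmetry, $\|P-P'\|=O(\Lambda^{-d-1})$. The ranks are $O(\Lambda^d)$, so $\|P-P'\|_1=O(\Lambda^{-1})$.

Now $\operatorname{tr}\log B_\lambda=\operatorname{tr}\log(PBP+I-P)$. On uniformly accretive finite rank perturbations of $I$, the function $\operatorname{tr}\log$ is Lipschitz in trace norm. Hence $E_Q-E_{Q'}=O(\Lambda^{-1})$ at such $\lambda$.

The remaining $\lambda$ form a set of measure $O(\Lambda^{-d})$, on which both functions are $O(\Lambda^d)$. The averaging density is $O(\Lambda^{-1})$, so this set also contributes $O(\Lambda^{-1})$. ∎

## 5. Regularizers without a Szegő determinant

Let $Q_0$ be the Zoll operator on $S^d$ that equals $l+1$ on spherical harmonics of degree $l$.

**Theorem 5.1.** *Let $d\ge2$, and let neighborhoods of $Q_0$ in $\Psi^1$ and of $I$ in $\Psi^0$ be given. There are a regularizer $Q$ in the first, a positive definite $B$ in the second, and a constant $\gamma$, such that every real number is a limit point, as $\Lambda\to\infty$, of*
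$$\Lambda^{2-d}\bigl(\bar E_Q(B,\Lambda)-\gamma\Lambda^{d-1}\bigr).\tag{5.1}$$
*In particular, $\bar s_Q(B)$ does not exist.*

*Proof.* We construct a family $Q_v$ such that (5.1) converges for a dense set of $v$, to a discontinuous affine function of $v$. Baire's theorem then finishes the proof.

*Step 1: the family.* Let $SO(3)$ act on the first three coordinates of $\mathbb R^{d+1}$. Let $J$ be the self-adjoint generator of rotation about one axis, and let $J^+$ be the raising operator, so that $[J,J^+]=J^+$.

Decompose $L^2(S^d)$ orthogonally into irreducible subspaces $\mathcal H_\nu$, each inside an eigenspace of $Q_0$. The spectrum of $J$ on $\mathcal H_\nu$ is simple; let $e_{\nu,m}$ be the eigenvector with eigenvalue $m$. Let $\mathcal B^j$ consist of the operators in $\Psi^j$ that preserve every $\mathcal H_\nu$.

In this proof $T_k$ denotes the Fourier component of $T$ with $[J,T_k]=kT_k$, and $T_+=\sum_{k>0}T_k$. With this truncation, $\mathcal B^0$ is triangular for every regularizer that is diagonal in the basis $e_{\nu,m}$ and whose eigenvalues are nondecreasing in $m$.

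Put $H=JQ_0^{-1}$ and $Z=J^+Q_0^{-1}$, with principal symbols $h$ and $z$. For smooth $f$, the operator $f(H)$ lies in $\mathcal B^0$ and depends continuously on $f$. It has principal symbol $f(h)$ and is microsupported where $h\in\operatorname{supp}f$ (see [St]). For $T\in\mathcal B^j$, the principal symbol of $[f(H),T_k]$ is $kq_0^{-1}f'(h)t_k$.

Fix small $\delta,\epsilon>0$. Let $\omega(h)=\delta\exp(-e^{1/h})$ for $h>0$ and $\omega(h)=0$ for $h\le0$, and let $F(h)=1+\int_0^h\omega$. Define
$$Q_*=Q_0F(H),\qquad Q_v=Q_*+v(H)Z^2+Z^{*2}v(H),\qquad A=\epsilon(Z+Z^*),\qquad B=e^A.$$
Here $v$ ranges over a small open neighborhood $\mathcal V$ of $0$ in the Fréchet space of real smooth functions on $\mathbb R$ supported in $[0,1]$. Then $B$ and all the $Q_v$ lie in the given neighborhoods, and each $Q_v$ is a regularizer. On symbols of elements of $\mathcal B^j$, the operator $\mathcal D$ multiplies the $k$-th component by $k\omega(h)$.

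*Step 2: a normal form.* Suppose that $v$ vanishes near $0$; such $v$ are dense in $\mathcal V$. We apply the averaging method of [We]. Let $\Sigma=\{h\in\operatorname{supp}v\}$, and choose a real $g\in C_0^\infty(0,\infty)$ with $g^2\omega=1$ near $\operatorname{supp}v$.

Consider an operator $Q_*+N+R$, where $N\in\mathcal B^{-1}$ commutes with $J$, $R\in\mathcal B^{-j}$, and both are self-adjoint and microsupported in $\Sigma$. The operator
$$S=\sum_{k\neq0}k^{-1}g(H)R_kg(H)\in\mathcal B^{-j}$$
is skew-adjoint, and $[Q_*,S]=R-R_0$ modulo $\mathcal B^{-j-1}$. Therefore
$$e^S(Q_*+N+R)e^{-S}=Q_*+(N+R_0)+R',$$
with $R'\in\mathcal B^{-j-1}$ self-adjoint and microsupported in $\Sigma$.

Start with $j=0$, $N=0$ and $R=Q_v-Q_*$, for which $R_0=0$. After finitely many steps we have a unitary $U\in\mathcal B^0$ with
$$UQ_vU^{-1}-(Q_*+N)\in\Psi^{-3d-1}.$$
The generator $S^0$ of the first step has only the components $k=\pm2$, and $S^0_2$ has principal symbol $\frac12(v/\omega)(h)z^2$.

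Choose a real $\chi\in C_0^\infty(0,\infty)$ equal to $1$ near $\operatorname{supp}v$. Replace $N$ by $\chi(H)N$, and set it to zero on finitely many $\mathcal H_\nu$, to be specified. Both changes are smoothing.

Where $Q_0=n$, the eigenvalues of $Q'=Q_*+N$ are $nF(m/n)+N_{\nu,m}$. The second term is $O(1/n)$ and vanishes unless $m/n\in\operatorname{supp}\chi$. Near that set the increments of the first term have a positive lower bound. So, once $N$ has been set to zero for small $n$, $Q'$ is a regularizer whose eigenvalues are nondecreasing in $m$. Thus $\mathcal B^0$ is triangular for $Q'$.

*Step 3: the limit of (5.1).* Put $\widetilde A=UAU^{-1}$. By unitary invariance and Theorem 4.1(b),
$$\bar E_{Q_v}(B,\Lambda)=\bar E_{Q'}(e^{\widetilde A},\Lambda)+O(\Lambda^{-1}).$$
Take absolute values in (2.6), with $M=d$, and apply (3.2). The term $\widetilde A^{(m)}$ contributes $O(\Lambda^{d-m})$. Its leading coefficient involves only the principal symbols of $\widetilde A$ and $Q'$, which do not depend on $v$. Hence there are constants $\gamma,\gamma'$, independent of $v$, such that (5.1) converges to
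$$\gamma'+\tfrac12\hat\rho(d-2)\operatorname{Re}\operatorname{res}\bigl(\widetilde A[\Theta_{d-2}(Q'),\widetilde A_+]\bigr).$$
We may replace $Q'$ by $Q_*$ here, since $\Theta_{d-2}(Q')-\Theta_{d-2}(Q_*)\in\Psi^{-d}$.

Also $\widetilde A-A=[S^0,A]$ modulo $\Psi^{-2}$. Let $r$ be the principal symbol of this commutator; it is real. The limit of (5.1) is then a constant plus $\hat\rho(d-2)\ell(v)$, where
$$\ell(v)=\tfrac12\langle r\,\mathcal Da_++a\,\mathcal Dr_+\rangle=\epsilon\operatorname{Re}\langle\omega(h)\bar zr_1\rangle.$$

Put $f=\omega F^{1-d}$ and $\Omega=Q_0^{1-d}f(H)$. The symbol $r_1$ is that of $\epsilon[S_2^0,Z^*]$, so
$$\langle\omega(h)\bar zr_1\rangle=\epsilon\operatorname{res}\bigl(\Omega Z^*[S^0_2,Z^*]\bigr)=\epsilon\operatorname{res}\bigl(S^0_2[Z^*,\Omega]Z^*\bigr).$$
The principal symbol of $[Z^*,\Omega]$ is $q_0^{-d}f'(h)\bar z$. Writing $\langle\cdot\rangle_0$ for the integral over $q_0=1$, we obtain
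$$\ell(v)=\frac{\epsilon^2}2\Bigl\langle v(h)\,|z|^4F(h)^{1-d}\Bigl(\frac{e^{1/h}}{h^2}-(d-1)\frac{\omega(h)}{F(h)}\Bigr)\Bigr\rangle_0.\tag{5.2}$$

This linear functional is discontinuous. Indeed, take $v_j(h)=e^{-j/2}\psi(jh)$, where $\psi\ge0$ is smooth, nonzero and supported in $[\frac12,1]$. Then $v_j\to0$ in $C^\infty$. There is a point where $h=0$ and $z\neq0$, and at that point $dh\ne0$ because $\{h,z\}\neq0$. So $\langle\psi(jh)|z|^4\rangle_0\ge c/j$ for large $j$, and (5.2) gives $\ell(v_j)\to\infty$.

*Step 4: conclusion.* Every level set of a discontinuous linear functional is dense. Since $\hat\rho(d-2)>0$, for each real $c$ the set of $v\in\mathcal V$ for which (5.1) converges to $c$ is dense.

For fixed $\Lambda$, (5.1) is continuous in $v$. This follows by dominated convergence, because $P_\lambda$ is norm continuous in $v$ wherever $\lambda$ is not an eigenvalue. Therefore, for rational $c$ and $n\ge1$, the set of $v$ for which (5.1) is within $1/n$ of $c$ at some $\Lambda>n$ is open and dense. By Baire's theorem some $v$ belongs to all these sets, and we take $Q=Q_v$.

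If $\bar s_Q(B)$ existed, $\bar E_Q$ would have the form (1.4), and (5.1) would have a limit in $[-\infty,\infty]$. ∎

The regularizer just constructed is not the square root of a Laplacian. In higher dimensions there are also Riemannian examples.

**Theorem 5.2.** *Let $d\ge4$ and $0<\epsilon<1$. On $\mathbb R^d/2\pi\mathbb Z^d$, let $B$ be multiplication by $|1+\epsilon e^{ix_1}|^2$, and let*
$$Q_\alpha^2=1-(\partial_1-\alpha\partial_2)^2-\partial_2^2-\dots-\partial_d^2.$$
*Then $\bar s_{Q_\alpha}(B)$ fails to exist for a residual set of real $\alpha$.*

*Proof.* The operator $B_\lambda$ splits into tridiagonal Toeplitz blocks, indexed by $n'=(n_2,\dots,n_d)$ with $1+|n'|^2\le\lambda^2$. Put $r=(\lambda^2-1-|n'|^2)^{1/2}$, and let $L(\theta,r)$ be the number of integers within $r$ of $\theta$. The block indexed by $n'$ has size $L=L(\alpha n_2,r)$ and determinant $(1-\epsilon^{2L+2})/(1-\epsilon^2)$. With $\eta_L=-\log(1-\epsilon^{2L+2})$, this gives
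$$\log\det B_\lambda=\eta_0\,\#\{n':1+|n'|^2\le\lambda^2\}-\sum_{n'}\eta_{L(\alpha n_2,r)}.$$
The first term has a finite part, by (3.1) on the torus of dimension $d-1$.

In the average of the second sum, change variables from $\lambda$ to $r$, and put $\psi(s)=\rho(s)/s$. The weight becomes $\Lambda^{-2}\psi(\lambda/\Lambda)\,r\,dr$. Moreover $\psi(\lambda/\Lambda)-\psi(|n'|/\Lambda)=O((1+r)/\Lambda)$, and $\eta_{L(\theta,r)}$ decays exponentially in $r$. So this average equals $\Lambda^{d-3}W_\alpha(\Lambda)+O(\Lambda^{d-4})$, where
$$W_\alpha(\Lambda)=\Lambda^{1-d}\sum_{n'}\psi(|n'|/\Lambda)\,G(\alpha n_2),\qquad G(\theta)=\int_0^\infty\eta_{L(\theta,r)}\,r\,dr.$$

If $r_L(\theta)$ is the distance from $\theta$ to the $L$-th nearest integer, then
$$G=\tfrac12\sum_{L\ge1}(\eta_{L-1}-\eta_L)\,r_L^2.$$
Thus $G$ is continuous, has period $1$, and is strictly convex on $[0,\frac12]$ and on $[\frac12,1]$.

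Let $c=\int_{\mathbb R^{d-1}}\psi(|y|)\,dy>0$. For irrational $\alpha$, equidistribution gives $W_\alpha\to W:=c\int_0^1G$. For rational $\alpha$ with even denominator $p$ in lowest terms,
$$W_\alpha\to\frac cp\sum_{j=1}^pG(j/p)>W,$$
because the trapezoidal rule overestimates the integral of a strictly convex function. The closed sets
$$\{\alpha:\ |W_\alpha(\Lambda)-W|\le n\Lambda^{-1/2}\text{ for all }\Lambda\ge n\},\qquad n\ge1,$$
contain none of these rationals, so they are nowhere dense.

If $\alpha$ is irrational and $\bar s_{Q_\alpha}(B)$ exists, then (1.4) and $d\ge4$ force $W_\alpha-W=O(\Lambda^{-1}\log\Lambda)$. Such an $\alpha$ lies in one of these nowhere dense sets. ∎
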